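\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{pr}{\begin{proof}[\bfseries\textup{Proof.}]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\di}{d^{\diamond}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\Bra}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{\bfseries\sffamily The Itô formula for Gaussian processes\\ from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of Lebovits's Itô formula for Gaussian processes whose variance is continuous and of bounded variation. After an $S$-transform, the formula involves only one-dimensional laws. On each interval of a partition, one may therefore replace the increment of the process by an independent Gaussian one, provided that one starts from the endpoint where the variance is smaller. Taylor's formula then gives the result. The argument needs no heat equation and no approximation of the function, and the zeros of the variance play no role in it.
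\end{abstract}

\section{Introduction}

This note is concerned with the Gaussian processes that admit a representation
\begin{equation}\label{G}
G_t=\int_\R g_t(u)\,dB_u,\qquad t\in[0,T],
\end{equation}
where $B$ is a Brownian motion on $\R$, each $g_t$ lies in $L^2(\R)$, and $g_0=0$. Fractional and multifractional Brownian motions are examples, as is the Brownian bridge. Write $R_t:=\E[G_t^2]$. Lebovits built a Wick--Itô integral with respect to $G$. His main theorem \cite[Theorem 4.4]{Leb} states that, if $R$ is continuous and of bounded variation, then
\begin{equation}\label{ito}
f(T,G_T)=f(0,0)+\int_0^T\partial_tf(t,G_t)\,dt+\int_0^T\partial_xf(t,G_t)\,\di G_t+\frac12\int_0^T\partial_x^2f(t,G_t)\,dR_t
\end{equation}
in $L^2(\Omega)$, for every $C^{1,2}$ function $f$ satisfying a Gaussian growth bound. The variance may fail to be monotone, and it may vanish on a complicated set. Our aim is an elementary proof of this theorem, which is stated in full as Theorem \ref{main}.

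Formulas of this type have been studied in many settings since the work of Alòs, Mazet and Nualart \cite{AMN}. The proofs closest to ours fall into three groups.
\begin{itemize}
\item[--] \emph{Proofs through the heat equation.} One takes $S$-transforms, a method that goes back to Kubo \cite{Kub}, and applies a chain rule to the convolution of $f$ with the heat kernel. This is the route of \cite{Ben03,Leb} and of Bender's later paper \cite{Ben20}, which gives the most direct version known to us.
\item[--] \emph{Proofs by density.} Sottinen and Viitasaari \cite{SV} treat polynomials first and then approximate $f$.
\item[--] \emph{Proofs by expansion along the increments of $G$.} This is the approach of Nualart and Taqqu \cite{NT}. It requires more derivatives of $f$ and conditions on the increments.
\end{itemize}

We keep the first step of the first group, which reduces \eqref{ito} to an identity between expectations under Gaussian laws $\mathcal N(m_t,R_t)$. Since the joint law of $G$ has then disappeared, we are free to couple two of these laws as we wish. Of any two Gaussian laws on the line, the one with the larger variance is obtained from the other by adding an independent centered Gaussian variable and translating. With this coupling, the Taylor expansion used for Brownian motion applies to every $G$.

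Expanding along an independent Gaussian increment is a classical device. It underlies Lindeberg's proof of the central limit theorem \cite{Lin} and the usual computation of the generator of Brownian motion. What we add is the observation that it proves \eqref{ito} in full generality, once each interval of a partition is traversed in the direction in which the variance increases.

\medskip
\noindent\textit{\bfseries Outline of the paper}

\smallskip
Sections \ref{back} and \ref{int} contain the definitions and the standard facts that give a meaning to \eqref{ito}. Section \ref{sec-ito} contains the proof, whose core is Lemma \ref{key}, and a comparison with earlier proofs. The appendix deals with a weaker reading of the notation $C^{1,2}$. No result of \cite{Leb} is used.

\section{Background on White Noise Theory}\label{back}

The material of this section is classical; see \cite{Kuo}.

\subsection{Stochastic distributions, $S$-transform and Wick product}

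Let $(\Omega,\mathcal F,\mu)$ be the white noise space, and write $\bra{\cdot}{h}=\int_\R h\,dB$ for $h\in L^2(\R)$. The operator $A:=-\frac{d^2}{dx^2}+x^2+1$ has the Hermite functions as an orthonormal eigenbasis, with eigenvalues $2,4,6,\dots$ For an integer $p$ and a kernel $\phi$ in $n$ variables, set $|\phi|_p:=\|(A^p)^{\otimes n}\phi\|_{L^2(\R^n)}$. The Hilbert space $(\cS_p)$ consists of the chaos series $\Phi=\sum_{n\ge0}I_n(\phi_n)$ with symmetric kernels (distributions if $p<0$) such that
\[
\|\Phi\|_p^2:=\sum_{n\ge0}n!\,|\phi_n|_p^2<\infty .
\]
Thus $(\cS_0)$ is $(L^2):=L^2(\Omega,\mu)$, and $(\cS_{-p})$ is the dual of $(\cS_p)$ for a bracket $\Bra{\cdot}{\cdot}$ that extends the inner product of $(L^2)$. One sets $(\cS):=\bigcap_p(\cS_p)$ and $(\cS)^*:=\bigcup_p(\cS_p)$.

For $\eta$ in the Schwartz space $\sS(\R)$, the variable $\cE_\eta:=\exp\big(\bra{\cdot}{\eta}-\frac12|\eta|_0^2\big)$ belongs to $(\cS)$. The \emph{$S$-transform} of $\Phi\in(\cS)^*$ is
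\[
S(\Phi)(\eta):=\Bra{\Phi}{\cE_\eta}=\sum_{n\ge0}\bra{\phi_n}{\eta^{\otimes n}} .
\]
The map $S$ is injective, since the homogeneous terms of this series determine the $\phi_n$ by polarization. The \emph{Wick product} is defined by $S(\Phi\diamond\Psi)=S(\Phi)\,S(\Psi)$.

Let $\Phi\in(L^2)$, let $q\ge1$, and let $F$ be a tempered distribution with $|F|_{-q}<\infty$. Then $\Phi\diamond I_1(F)=\sum_nI_{n+1}(\phi_n\widehat\otimes F)$, where $\widehat\otimes$ is the symmetrized tensor product. Since $|\phi_n\widehat\otimes F|_{-q}\le2^{-n}|\phi_n|_0\,|F|_{-q}$ and $(n+1)4^{-n}\le1$, we have
\begin{equation}\label{wick}
\|\Phi\diamond I_1(F)\|_{-q}\le\|\Phi\|_0\,|F|_{-q}.
\end{equation}

\subsection{The $(\cS)^*$-integral}

Let $\nu$ be a finite signed measure on $[0,T]$. The (Pettis) integral $\int\Phi_t\,\nu(dt)$ is the element of $(\cS)^*$ whose bracket with each $\varphi\in(\cS)$ is $\int\Bra{\Phi_t}{\varphi}\,\nu(dt)$.

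\begin{lem}\label{pettis}
Let $p\ge0$. Assume that $\|\Phi_t\|_{-p}\le L(t)$ with $L\in L^1(|\nu|)$, and that $t\mapsto S(\Phi_t)(\eta)$ is measurable for each $\eta$. Then $\int\Phi_t\,\nu(dt)$ exists, belongs to $(\cS_{-p})$, and has $S$-transform $\int S(\Phi_t)(\eta)\,\nu(dt)$.
\end{lem}

\begin{pr}
As $S$ is injective on $(\cS_{-p})$, the $\cE_\eta$ span a dense subspace of $(\cS_p)$. Hence $t\mapsto\Bra{\Phi_t}{\varphi}$ is measurable for every $\varphi\in(\cS_p)$. It is bounded by $L(t)\|\varphi\|_p$, so its integral is a continuous linear form on $(\cS_p)$. Taking $\varphi=\cE_\eta$ gives the last claim.
\end{pr}

\section{Stochastic integral with respect to $G$}\label{int}

Let $G_t=\bra{\cdot}{g_t}$ be as in \eqref{G}, so that $R_t=|g_t|_0^2$. The standing assumption of \cite{Leb} is the following.
\begin{itemize}
\item[$(\mathscr A)$] The map $t\mapsto g_t$, with values in $\sS'(\R)$, is continuous and almost everywhere differentiable. For some integer $q\ge1$, the function $t\mapsto|g'_t|_{-q}$ is integrable on $[0,T]$. Finally, $g_b-g_a=\int_a^bg'_t\,dt$ in $\sS'(\R)$ for $0\le a\le b\le T$.
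\end{itemize}
We set $g'_t:=0$ on a Borel null set outside which $g'_t$ exists and $|g'_t|_{-q}$ is finite.

\begin{defi}[\cite{Leb}]
The Wick--Itô integral of a process $\Phi$ with respect to $G$ is
\[
\int_0^T\Phi_t\,\di G_t:=\int_0^T\Phi_t\diamond I_1(g'_t)\,dt,
\]
whenever the right-hand side exists in $(\cS)^*$.
\end{defi}

Fix $\eta\in\sS(\R)$ and put $m_t:=\bra{g_t}{\eta}$. By $(\mathscr A)$, the function $m$ is absolutely continuous, and
\begin{equation}\label{dm}
dm_t=\bra{g'_t}{\eta}\,dt=S(I_1(g'_t))(\eta)\,dt .
\end{equation}
For every real $a$,
\[
\E\big[e^{aG_t}\cE_\eta\big]=\exp\big(\tfrac12|ag_t+\eta|_0^2-\tfrac12|\eta|_0^2\big)=\exp\big(am_t+\tfrac12a^2R_t\big).
\]
So $G_t$ has law $\mathcal N(m_t,R_t)$ under the probability measure $\cE_\eta\,d\mu$, a Dirac mass being allowed. This is the Cameron--Martin shift, used in the same way in \cite{Ben03,Leb,Ben20}. If $Z$ is a standard normal variable and $K$ is a Borel function with $K(t,G_t)\in(L^2)$, it follows that
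\begin{equation}\label{shift}
S(K(t,G_t))(\eta)=\E\,K\big(t,m_t+\sqrt{R_t}\,Z\big).
\end{equation}

\section{Itô Formula}\label{sec-ito}

As usual, $f\in C^{1,2}([0,T]\times\R)$ means that $f$, $\partial_tf$, $\partial_xf$ and $\partial_x^2f$ exist and are continuous. The growth condition is
\begin{equation}\label{growth}
|K(t,x)|\le Ce^{\lambda x^2}\qquad\text{for all }(t,x)\text{ and all }K\in\{f,\partial_tf,\partial_xf,\partial_x^2f\},
\end{equation}
where we may and do take $\lambda\ge0$. We write $\overline R:=\max_{[0,T]}R$. Integrals with respect to $dm$ and $dR$ are Lebesgue--Stieltjes integrals.

\subsection{Itô formula in $(L^2)$ for $C^{1,2}$ functions}

The following lemma concerns only Gaussian laws on the real line.

\begin{lem}\label{key}
Let $m:[0,T]\to\R$ and $R:[0,T]\to[0,\infty)$ be continuous and of bounded variation. Let $f\in C^{1,2}([0,T]\times\R)$ satisfy \eqref{growth} with $2\lambda\overline R<1$. Put $u_K(t):=\E\,K(t,m_t+\sqrt{R_t}\,Z)$. Then
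\begin{equation}\label{scalar}
u_f(T)-u_f(0)=\int_0^Tu_{\partial_tf}(t)\,dt+\int_0^Tu_{\partial_xf}(t)\,dm_t+\frac12\int_0^Tu_{\partial_x^2f}(t)\,dR_t .
\end{equation}
\end{lem}

\begin{pr}
Let $Z,Z'$ be independent standard normal variables, and set $\rho:=\sqrt{Z^2+Z'^2}$ and $M:=\max|m|$. Below, $f$ and its derivatives are evaluated only at space points $a+bZ+cZ'$ with $|a|\le M$ and $b^2+c^2\le\overline R$. By Cauchy--Schwarz, all these values are bounded by
\[
H:=C\exp\big(\lambda(M+\overline R^{1/2}\rho)^2\big).
\]
Since $\rho$ has density $re^{-r^2/2}$ and $2\lambda\overline R<1$, the variable $(1+\rho^2)H$ is integrable. It justifies every expectation and every limit of expectations that follows.

\medskip
\noindent\textbf{a) Two times.} Take $s,t\in[0,T]$, in either order, such that $R_s\le R_t$. For $\theta\in[0,1]$, set
\[
X:=m_s+\sqrt{R_s}\,Z,\qquad Y:=\sqrt{R_t-R_s}\,Z',\qquad P_\theta:=\big(s+\theta(t-s),\;X+Y+\theta(m_t-m_s)\big).
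\]
The space coordinate of $P_1$ has law $\mathcal N(m_t,R_t)$. Hence $\E f(P_1)=u_f(t)$, while $\E f(s,X)=u_f(s)$. Taylor's formula, at orders two and one, gives
\begin{align*}
f(P_0)-f(s,X)&=Y\,\partial_xf(s,X)+Y^2\int_0^1(1-\theta)\,\partial_x^2f(s,X+\theta Y)\,d\theta,\\
f(P_1)-f(P_0)&=\int_0^1\big[(t-s)\,\partial_tf(P_\theta)+(m_t-m_s)\,\partial_xf(P_\theta)\big]\,d\theta .
\end{align*}
Add these equalities and take expectations. The term $Y\partial_xf(s,X)$ has mean zero by independence, so
\begin{equation}\label{two}
u_f(t)-u_f(s)=\alpha\,(t-s)+\beta\,(m_t-m_s)+\gamma\,(R_t-R_s),
\end{equation}
where
\[
\alpha:=\E\!\int_0^1\!\partial_tf(P_\theta)\,d\theta,\quad
\beta:=\E\!\int_0^1\!\partial_xf(P_\theta)\,d\theta,\quad
\gamma:=\E\!\int_0^1\!(1-\theta)Z'^2\,\partial_x^2f(s,X+\theta Y)\,d\theta .
\]
These coefficients are bounded uniformly in $(s,t)$. When $s$ and $t$ both tend to a time $\tau$, the points $P_\theta$ and $(s,X+\theta Y)$ tend to $(\tau,m_\tau+\sqrt{R_\tau}\,Z)$, which is independent of $Z'$. By dominated convergence,
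\begin{equation}\label{lim}
(\alpha,\beta,\gamma)\longrightarrow\big(u_{\partial_tf}(\tau),\;u_{\partial_xf}(\tau),\;\tfrac12u_{\partial_x^2f}(\tau)\big).
\end{equation}

\noindent\textbf{b) Summation.} Cut $(0,T]$ into $n$ half-open intervals of equal length. On each of them, apply \eqref{two} with $s$ an endpoint at which $R$ is smaller and $t$ the other endpoint. If $s>t$, multiply the identity by $-1$, so that all four increments are taken from left to right. Let $\alpha_n,\beta_n,\gamma_n$ be the step functions equal, on each interval, to the corresponding coefficients. Summing over the intervals gives
\[
u_f(T)-u_f(0)=\int_0^T\alpha_n(\tau)\,d\tau+\int_0^T\beta_n(\tau)\,dm_\tau+\int_0^T\gamma_n(\tau)\,dR_\tau .
\]
The step functions are uniformly bounded and converge pointwise by \eqref{lim}. The three signed measures are finite, so letting $n\to\infty$ yields \eqref{scalar}.
\end{pr}

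\begin{theo}[{\cite[Theorem 4.4]{Leb}}]\label{main}
Assume $(\mathscr A)$, and assume that $R$ is continuous and of bounded variation on $[0,T]$. Let $f\in C^{1,2}([0,T]\times\R)$ satisfy \eqref{growth} with $4\lambda\overline R<1$. Then the three integrals in \eqref{ito} exist and belong to $(L^2)$, and \eqref{ito} holds in $(L^2)$, hence almost surely.
\end{theo}

\begin{pr}
For each of the four functions $K$ in \eqref{growth} and every $t$,
\[
\|K(t,G_t)\|_0^2\le C^2\,\E\,e^{2\lambda\overline RZ^2}=C^2(1-4\lambda\overline R)^{-1/2}=:\kappa^2 .
\]
Fix $\eta\in\sS(\R)$ and let $m_t=\bra{g_t}{\eta}$. By \eqref{shift}, $S(K(t,G_t))(\eta)=u_K(t)$, which is a Borel function of $t$. Lemma \ref{pettis} with $p=0$ shows that the $dt$ and $dR_t$ integrals in \eqref{ito} exist in $(L^2)$. By \eqref{wick},
\[
\|\partial_xf(t,G_t)\diamond I_1(g'_t)\|_{-q}\le\kappa\,|g'_t|_{-q},
\]
so the same lemma with $p=q$ shows that the Wick--Itô integral exists in $(\cS)^*$. In view of \eqref{dm}, its $S$-transform at $\eta$ is $\int_0^Tu_{\partial_xf}\,dm$.

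Since $u_f(0)=f(0,0)$, the $S$-transform of \eqref{ito} at $\eta$ is exactly \eqref{scalar}, which holds by Lemma \ref{key}. As $S$ is injective, \eqref{ito} holds in $(\cS)^*$. All the other terms are in $(L^2)$, and therefore so is the Wick--Itô integral.
\end{pr}

\begin{rem}
The variable $Y$ is not an increment of $G$. It serves only to compute the difference of two expectations, and the couplings chosen on different intervals need not be compatible. For the Brownian bridge on $[0,1]$, whose variance is $t(1-t)$, the expansion runs forwards on $[0,\frac12]$ and backwards on $[\frac12,1]$.
\end{rem}

\subsection{Comparison with other proofs}

The proofs through the heat equation obtain \eqref{scalar} from the function $\Psi(t,r,a):=\E f(t,a+\sqrt r\,Z)$. They have three parts.
\begin{itemize}
\item[(i)] One shows that $\Psi$ is continuously differentiable for $r>0$, and that $\partial_r\Psi=\frac12\partial_a^2\Psi$.
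\item[(ii)] One deals with the boundary $r=0$, where the heat kernel degenerates and $\sqrt r$ is not differentiable.
\item[(iii)] One applies a chain rule along the path $(t,R_t,m_t)$. That rule is itself proved by summing over partitions.
\end{itemize}

In \cite{Leb}, part (ii) takes up much of the proof. The set $\{R>0\}$ is split into its connected components, a theorem on boundary values of solutions of the heat equation is applied at their endpoints, and several cases are distinguished.

Bender \cite{Ben20} considers functions $f$ that do not depend on time. He works with $\Psi$ for all $r\ge0$ and proves a chain rule for the Henstock--Kurzweil integral. This allows him to treat stochastic discontinuities and functions $m$ of unbounded variation, which we do not consider. Under the present hypotheses his chain rule can be replaced by the classical one, but parts (i) and (ii) still have to be supplied.

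In Lemma \ref{key}, step b) is the summation needed in any case for (iii), and step a) takes the place of the first-order expansion on which that chain rule rests. Parts (i) and (ii) disappear. No expectation is differentiated, no integration by parts is made, and nothing is divided by the variance, so \eqref{two} holds unchanged when $R_s=0$. Unlike in \cite{SV}, the function $f$ is not approximated. Unlike in \cite{NT}, the true increments of $G$ never appear, which is why two space derivatives are enough.

\appendix
\section{Separately regular functions}

The definition of $C^{1,2}$ in \cite{Leb} can also be read as asking only that each $f(\cdot,x)$ be $C^1$ and each $f(t,\cdot)$ be $C^2$. We check that Theorem \ref{main} implicitly covers this reading too. Nothing here is needed under the usual convention.

By \eqref{growth}, such an $f$ is locally Lipschitz. Since $\partial_x^2f$ is locally bounded, $\partial_xf$ is a locally uniform limit of difference quotients, and is thus continuous. The functions $\partial_tf$ and $\partial_x^2f$ are Borel, as pointwise limits of difference quotients. The proof of Theorem \ref{main} therefore applies as soon as \eqref{scalar} is known for $f$.

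For $h>0$, put $f_h(t,x):=h^{-1}\int_t^{t+h}f(s\wedge T,x)\,ds$. Its $x$-derivatives are the same averages of those of $f$, and
\[
\partial_tf_h(t,x)=h^{-1}\big(f((t+h)\wedge T,x)-f(t,x)\big).
\]
So $f_h$ is $C^{1,2}$ in the usual sense and satisfies \eqref{growth} with the same constants, and \eqref{scalar} holds for $f_h$. As $h\downarrow0$, the functions $f_h$ and $\partial_xf_h$ converge everywhere to $f$ and $\partial_xf$, and $\partial_tf_h$ converges to $\partial_tf$ for $t<T$. If $R_t>0$, an integration by parts gives
\[
u_{\partial_x^2f_h}(t)=R_t^{-1/2}\,\E\big[Z\,\partial_xf_h(t,m_t+\sqrt{R_t}\,Z)\big],
\]
and likewise for $f$, so that $u_{\partial_x^2f_h}(t)\to u_{\partial_x^2f}(t)$. Finally, letting $n\to\infty$ in
\[
\int_0^te^{-nR_s}\,dR_s=\frac{e^{-nR_0}-e^{-nR_t}}{n},\qquad t\in[0,T],
\]
shows that the measure $\mathbf 1_{\{R=0\}}\,dR$ is zero. Dominated convergence now gives \eqref{scalar} for $f$.

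\end{document}
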